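\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{C^\infty_{\mathrm{comp}}}
\newcommand{\Gint}{\Gamma_h^{\mathrm{int}}}
\newcommand{\Gmin}{\Gamma_h^{\min}}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
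\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}
\newtheorem*{example*}{\bf Example}

\begin{document}

\title[Symmetric Hankel operators]{Symmetric Hankel operators are essentially self-adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every densely defined symmetric Hankel operator on the half-line is essentially self-adjoint. For an arbitrary real distributional kernel, essential self-adjointness holds on the test functions that are mapped into $L^2$, as soon as there is one such non-zero function. We also classify all positive self-adjoint Hankel operators, and show that essential self-adjointness fails in two variables.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.a}

\subsection{Foreword}
The problem of giving a precise meaning to an unbounded integral Hankel operator
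\begin{equation}
f\mapsto \int_0^\infty h(t+s)f(s)\dd s,\quad t>0,
\label{a1}
\end{equation}
was studied by Yafaev \cite{Ya1} and by Pushnitski and Treil \cite{PT}. Essential self-adjointness was established in \cite{PT} under either a positivity assumption or a decay assumption. Here we show that neither is needed: essential self-adjointness follows from the commutation relation with the shifts alone.

\subsection{Notation}
We write $\bbR_+=(0,\infty)$, $\bbC_+=\{\Re z>0\}$, $\bbZ_+=\{0,1,\dots\}$, $L^2=L^2(\bbR_+)$ and $\Cc=\Cc(\bbR_+)$. Elements of $\Cc$ are called test functions; they vanish near the origin. The Laplace transform of $f\in L^2$ is
\[
\wh f(z)=\int_0^\infty e^{-tz}f(t)\dd t,\quad z\in\bbC_+ .
\]
Besides the inner product $\jap{f,g}$, we use the bilinear pairing $(f,g)=\jap{f,Jg}$, where $J$ is complex conjugation. For $\tau\geq0$, let $S_\tau$ be the right shift by $\tau$, so that $(S_\tau^*f)(t)=f(t+\tau)$. A subspace, not necessarily closed, is \emph{shift-invariant} if every $S_\tau$ maps it into itself. The word ``dense'' refers to the $L^2$ norm, and a \emph{core} is a subspace that is dense in the graph norm.

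\subsection{Known results: integral operators}
Let $\calM$ be the class of positive measures $\mu$ on $\bbR_+$ such that $h_\mu(t)=\int e^{-tx}\dd\mu(x)$ is finite for all $t>0$. The operator \eqref{a1} with $h=h_\mu$ formally has the quadratic form
\begin{equation}
Q_\mu[f]=\int_0^\infty\abs{\wh f(x)}^2\dd\mu(x),
\qquad \Dom Q_\mu=\{f\in L^2: Q_\mu[f]<\infty\}.
\label{a2}
\end{equation}
This form is closed. Whenever it is densely defined, we denote the associated self-adjoint operator by $\Gamma_\mu$.

\begin{theorem}\cite[Theorems 2.1--2.4]{PT}\label{thm.PT}
\begin{enumerate}[\rm(i)]
\item
Let $h\in L^2(\eps,\infty)$ for all $\eps>0$. Then the operator \eqref{a1} is closed on its maximal domain, $\Cc$ is a core for it, and its adjoint has the kernel $\overline h$.
\item
Let $\mu\in\calM$. Then $\Cc$ is a core for $Q_\mu$, and $\{g':g\in\Cc\}$ is a core for $\Gamma_\mu$. For $f,F\in L^2$, one has $f\in\Dom\Gamma_\mu$ and $\Gamma_\mu f=F$ if and only if $F'(t)=\int_0^\infty h_\mu'(t+s)f(s)\dd s$.
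\end{enumerate}
\end{theorem}

The statement about $Q_\mu$ goes back to \cite{Ya1}, where $\mu$ is subject to an additional growth condition. The proof of part (i) relies on the case $h\in L^2$, due to G\'erard and Pushnitski \cite{GP2}.

\subsection{Known results: Hankel matrices}
For Hankel matrices $\{h_{j+k}\}$, the counterpart of part (i) concerns $h\in\ell^2$ and was proved by G\'erard and Pushnitski \cite{GP1}. The counterpart of part (ii) is due to Yafaev \cite{Ya2} for forms and to Berg and Szwarc \cite{BS} for operators. Recently, Gu, Li and Ma \cite{GLM} extended the theorem of \cite{GP1} to square-summable sequences of $n\times n$ matrices. Ma, Lu and Zu \cite{MLZ} found a version of part (ii) for a class of positive Helson matrices.

All these results require either positivity or square summability. This raises three questions.
\begin{itemize}
\item
What happens for kernels with neither property?
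\item
For which Hankel operators do test functions provide a core?
\item
Which positive self-adjoint Hankel operators exist besides $\Gamma_\mu$, $\mu\in\calM$?
\end{itemize}

\section{Main results}\label{sec.b}

\subsection{Hankel operators without a kernel}
We start with an algebraic definition, in the spirit of Sarason's approach to unbounded Toeplitz operators \cite{Sa}. In this subsection the functions may take values in $\bbC^n$, $n<\infty$; in the other statements they are scalar.

\begin{definition*}
A linear operator $\Gamma$ in $L^2(\bbR_+;\bbC^n)$ is a \emph{Hankel operator} if $\Dom\Gamma$ is shift-invariant and
\[
\Gamma S_\tau f=S_\tau^*\Gamma f,\quad f\in\Dom\Gamma,\quad\tau\geq0.
\]
\end{definition*}

\begin{theorem}\label{thm.1}
Let $\Gamma$ be a densely defined Hankel operator in $L^2(\bbR_+;\bbC^n)$.
\begin{enumerate}[\rm(i)]
\item
If $\Gamma$ is closed, then every dense shift-invariant subspace of $\Dom\Gamma$ is a core for $\Gamma$.
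\item
If $\Gamma$ is symmetric, then it is essentially self-adjoint.
\item
If $n=1$ and $\Gamma$ is closable, then $\Gamma^*=J\overline{\Gamma}J$, where $\overline\Gamma$ is the closure. In particular, if $\Gamma$ also commutes with $J$, then it is essentially self-adjoint.
\end{enumerate}
\end{theorem}

\begin{remark*}
The theorem also holds in $\ell^2(\bbZ_+;\bbC^n)$, with the semigroup $S_\tau$ replaced by the powers of the unilateral shift. The proof is the same, with the disc in place of $\bbC_+$ and polynomials in place of exponentials. In this form it contains the statements about cores in \cite{GP1,GLM} and \cite[Theorem 3.2]{BS} mentioned above.
\end{remark*}

\subsection{Test functions as a core}
The domain of a closed Hankel operator need not contain any non-zero test function; see Section~\ref{sec.b4}. This turns out to be the only obstruction.

\begin{theorem}\label{thm.2}
Let $\Gamma$ be a closed densely defined Hankel operator in $L^2$. If $\Dom\Gamma$ contains a non-zero function with bounded support, then $\Cc\cap\Dom\Gamma$ is a core for $\Gamma$.
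\end{theorem}

\subsection{Arbitrary kernels}
Let $h$ be any distribution on $\bbR_+$. For $f\in\Cc$ we interpret \eqref{a1} as the function $(h\star f)(t)=h(S_tf)$, which is smooth on $[0,\infty)$. We set
\[
\calD_h=\{f\in\Cc: h\star f\in L^2\}
\]
and compare two realisations of \eqref{a1}.

\emph{The minimal operator} $\Gmin$ is the map $f\mapsto h\star f$ on $\calD_h$.

\emph{The integral operator} $\Gint$ is defined on those $f\in L^2$ for which the improper integral \eqref{a1} converges in the sense of distributions to some $F\in L^2$. That is, $\Gint f=F$ means
\begin{equation}
\lim_{R\to\infty}\int_0^R f(s)(h\star g)(s)\dd s=(F,g),\quad\forall g\in\Cc .
\label{b1}
\end{equation}
If $h$ is locally integrable and so is $t\mapsto\int_0^\infty\abs{h(t+s)f(s)}\dd s$, then by Fubini \eqref{b1} says that $F$ is the usual integral \eqref{a1}.

\begin{theorem}\label{thm.3}
Let $h$ be a distribution on $\bbR_+$ with $\calD_h\neq\{0\}$.
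\begin{enumerate}[\rm(i)]
\item
The operator $\Gmin$ is densely defined and closable, and its closure $\Gamma_h$ satisfies $\Gamma_h^*=\Gamma_{\overline h}$. In particular, if $h$ is real, then $\Gmin$ is essentially self-adjoint.
\item
We have $\Gmin\subset\Gint\subset\Gamma_h$.
\item
Let $p$ be a polynomial with no zeros in $\bbC_+$. Suppose that $k=p(-\frac{\dd}{\dd t})h$ belongs to $L^2(\eps,\infty)$ for all $\eps>0$. Then $p(\frac{\dd}{\dd t})\Cc$ is a core for $\Gamma_h$. For $f,F\in L^2$, one has $f\in\Dom\Gamma_h$ and $\Gamma_hf=F$ if and only if
\[
p(-\tfrac{\dd}{\dd t})F(t)=\int_0^\infty k(t+s)f(s)\dd s
\]
in the sense of distributions on $\bbR_+$.
\end{enumerate}
\end{theorem}

The hypothesis $\calD_h\ne\{0\}$ is clearly necessary for (i). The choices $p(z)=1$ and $p(z)=z$ in (iii) give the statements about operators in Theorem~\ref{thm.PT}. Here $\Gamma_{h_\mu}=\Gamma_\mu$ by Theorem~\ref{thm.1}(i), as both operators act in the same way on derivatives of test functions.

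\begin{example*}
The space $\calD_h$ depends only on the restriction of $h$ to a neighbourhood of infinity. It is non-trivial if, for some non-zero polynomial $p$, the distribution $p(-\frac{\dd}{\dd t})h$ is in $L^1+L^2$ near infinity, since then it contains $p(\frac{\dd}{\dd t})\Cc$. This covers functions of bounded variation near infinity, Laplace transforms of complex measures $\mu$ with $\abs{\mu}\in\calM$, and the kernels $t^\alpha(\log t)^je^{i\omega t}$ with $\alpha\in\bbC$, $j\in\bbZ_+$, $\omega\in\bbR$. If $h$ has period $T$, then $\calD_h$ contains $(I-S_T)\Cc$. Finally, $\calD_{h_1}*\calD_{h_2}\subset\calD_{h_1+h_2}$, so the theorem applies to sums of all these kernels.
\end{example*}

\subsection{Positive operators}\label{sec.b4}
By a Radon measure we mean a positive Borel measure on $\bbR_+$ that is finite on compact subsets of $\bbR_+$. For any such measure, \eqref{a2} defines a closed form.

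\begin{definition*}
A Radon measure $\mu$ belongs to $\calM_*$ if there is a sequence $a_k>0$, possibly finite or empty, such that $\sum_k a_k/(1+a_k^2)<\infty$ and
\begin{equation}
\int_0^\infty e^{-t(x+1/x)}\prod_k\Bigl(\frac{x-a_k}{x+a_k}\Bigr)^2\dd\mu(x)<\infty,\quad\forall t>0.
\label{b2}
\end{equation}
\end{definition*}

\begin{theorem}\label{thm.4}
\begin{enumerate}[\rm(i)]
\item
For a Radon measure $\mu$, the form $Q_\mu$ is densely defined if and only if $\mu\in\calM_*$. In this case every dense shift-invariant subspace of $\Dom Q_\mu$ is a core for $Q_\mu$.
\item
The map $\mu\mapsto\Gamma_\mu$ is a bijection between $\calM_*$ and the set of all positive semi-definite self-adjoint Hankel operators in $L^2$.
\item
Let $\mu\in\calM_*$. If $\int_0^1x^N\dd\mu(x)<\infty$ for some $N\in\bbZ_+$, then $\Gamma_\mu$ is essentially self-adjoint on $\Cc\cap\Dom\Gamma_\mu$. Otherwise $\Cc\cap\Dom Q_\mu=\{0\}$.
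\end{enumerate}
\end{theorem}

For bounded operators, part (ii) is the classical description by Carleson measures \cite{Wi}; see also \cite{ANS}. The class $\calM_*$ is much wider than $\calM$. It contains $x^\alpha\dd x$ for all real $\alpha$, and $\sum_k m_k\delta_{k^2}$ for arbitrary masses $m_k>0$. It also contains $e^{1/\sqrt x}\dd x$, for which the second alternative of (iii) occurs.

\subsection{Limits of the theory}
It follows from \eqref{b1} that $\Gint$ is always a Hankel operator. By Theorem~\ref{thm.1}(iii), for real $h$ a densely defined $\Gint$ is essentially self-adjoint if and only if it is closable. One may ask whether closability is automatic, and whether our results extend to several variables. Both answers are negative.

\begin{theorem}\label{thm.5}
\begin{enumerate}[\rm(i)]
\item
There is a smooth real function $h$, belonging to $L^p(\bbR_+)$ for all $2<p\leq\infty$, such that $\Gint$ is densely defined but not closable.
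\item
There is a smooth real function $h\in L^2(\bbR_+^2)$ such that the symmetric operator $f\mapsto\int_{\bbR_+^2}h(t+s)f(s)\dd s$ in $L^2(\bbR_+^2)$ is not essentially self-adjoint on $\Cc(\bbR_+^2)$.
\end{enumerate}
\end{theorem}

Since $L^2(\bbR_+^2)=L^2(\bbR_+;L^2)$, part (ii) also shows that Theorem~\ref{thm.1}(ii) fails for $n=\infty$.

\subsection{Main ideas of proof}
The graph of a closed Hankel operator is invariant under $S_\tau\oplus S_\tau^*$. This observation is the starting point of \cite{GP1,GLM}, where it is combined with the descriptions of invariant subspaces in \cite{Ti,GL}. We do not use these descriptions. We only use that the graph is a module over $H^\infty$, and that any $n+1$ elements of $H^2(\bbC^n)$ satisfy a linear relation with coefficients in $H^\infty$. Arguments of this type are familiar from the study of unbounded operators commuting with $H^\infty$; see \cite{BDFP}.

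To construct the measure in Theorem~\ref{thm.4}(ii), we adapt the standard argument from reflection positivity. For its connection with Hankel operators see \cite{ANS} and \cite{Jo}; the latter paper also considers unbounded dissipative Hankel operators. The example in Theorem~\ref{thm.5}(ii) is a lacunary kernel that acts as a Jacobi matrix up to a bounded error. Ransford \cite{Ra} used a similar strategy for a different operator.

\subsection{The structure of the paper}
Theorem~\ref{thm.1} is proved in Section~\ref{sec.c}, and Theorems~\ref{thm.2} and \ref{thm.3} in Section~\ref{sec.d}. Section~\ref{sec.e} deals with positive operators. Section~\ref{sec.f}, which is independent of the rest, contains the counterexamples.

\section{The $H^\infty$ calculus: proof of Theorem~\ref{thm.1}}\label{sec.c}

\subsection{Preliminaries}
Let $H^p=H^p(\bbC_+)$. The Laplace transform maps $L^2$ onto $H^2$, and
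\begin{equation}
\abs{\wh f(x)}\leq(2x)^{-1/2}\norm{f},\quad x>0.
\label{c1}
\end{equation}
For $m\in H^\infty$ define $T_m$ by $\wh{T_mf}=m\wh f$, and let $T_m^t=JT_m^*J$ be its transpose. For $e_\tau(z)=e^{-\tau z}$ we have $T_{e_\tau}=S_\tau$ and $T^t_{e_\tau}=S_\tau^*$. By Plancherel's theorem, the maps $m\mapsto T_m$ and $m\mapsto T_m^t$ are continuous from the weak-$*$ topology to the weak operator topology.

We use the inner-outer factorisation in $H^p$ and the following classical facts; see e.g. \cite{Ga,Ni}.
\begin{enumerate}[(H1)]
\item
The linear span of $\{e_\tau\}_{\tau\geq0}$ is weak-$*$ dense in $H^\infty$.
\item
Every non-zero weak-$*$ closed ideal of $H^\infty$ equals $\theta H^\infty$ for an inner function $\theta$. In particular, $qH^\infty$ is weak-$*$ dense for every outer $q\in H^\infty$.
\item
(Beurling--Lax) Every non-zero closed shift-invariant subspace of $L^2$ equals $T_\theta L^2$ for an inner function $\theta$.
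\item
Given $F_1,\dots,F_r\in H^2$, there is an outer $q\in H^\infty$ with $qF_j\in H^\infty$ for all $j$. (Take $\abs{q}=1/\max\{1,\abs{F_1},\dots,\abs{F_r}\}$ on the imaginary axis.)
\end{enumerate}

\subsection{The main lemma}
The following statement will be applied both to operators and to forms.

\begin{lemma}\label{lma.c1}
Let $m\mapsto R_m$ be a linear map from $H^\infty$ to the bounded operators on a Hilbert space $K$, continuous from the weak-$*$ topology to the weak operator topology. Let $A$ be a closed operator from $L^2(\bbR_+;\bbC^n)$ to $K$ with a shift-invariant domain, such that $AS_\tau f=R_{e_\tau}Af$ for all $f\in\Dom A$, $\tau\geq0$. Then:
\begin{enumerate}[\rm(i)]
\item
For $f\in\Dom A$ and $m\in H^\infty$, we have $T_mf\in\Dom A$ and $AT_mf=R_mAf$.
\item
Every dense shift-invariant subspace $\calD\subset\Dom A$ is a core for $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
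(i) The graph of $A$ is weakly closed. Hence the set of $m$ for which $T_mf\oplus R_mAf$ lies in the graph is a weak-$*$ closed subspace of $H^\infty$. It contains all $e_\tau$, so by (H1) it is $H^\infty$.

(ii) Let $A_0$ be the closure of $A|_\calD$. Its graph is invariant under $S_\tau\oplus R_{e_\tau}$, so (i) applies to $A_0$ as well. Fix $f\in\Dom A$ and put
\[
\mathcal I=\{m\in H^\infty: T_mf\in\Dom A_0\}.
\]
We must show that $1\in\mathcal I$. By (i) for $A_0$, the set $\mathcal I$ is an ideal. By (i) for $A$, it consists of those $m$ for which $T_mf\oplus R_mAf$ lies in the graph of $A_0$, and so it is weak-$*$ closed.

Take any $g_1,\dots,g_n\in\calD$, and let $G$ be the matrix with columns $\wh g_1,\dots,\wh g_n$. By (H4), choose an outer $q\in H^\infty$ such that $qG$ and $q\wh f$ are bounded. Cramer's rule gives
\[
\det(qG)\,\wh f=G\,\adj(qG)\,q\wh f=\sum_{j=1}^nm_j\wh g_j,
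\]
where $m_j\in H^\infty$ are the components of $\adj(qG)\,q\wh f$. Since $\sum_jT_{m_j}g_j\in\Dom A_0$, we conclude that $q^n\det G\in\mathcal I$.

As $\calD$ is dense, we can let $g_j$ tend in $L^2$ to $e^{-t}$ times the $j$th coordinate vector. Then, by H\"older's inequality, $\det G\to(1+z)^{-n}$ in $H^{2/n}$. In particular $\mathcal I\neq\{0\}$, and so $\mathcal I=\theta H^\infty$ with $\theta$ inner. Since $q$ is outer, each $\det G$ belongs to $\theta H^{2/n}$. This subspace is closed in $H^{2/n}$, and so it contains the outer function $(1+z)^{-n}$. Thus $\theta$ is constant.
\end{proof}

Taking $R_m=T_m^t$, we see that every closed Hankel operator satisfies
\begin{equation}
T_m(\Dom\Gamma)\subset\Dom\Gamma,\qquad \Gamma T_mf=T_m^t\Gamma f\quad(f\in\Dom\Gamma,\ m\in H^\infty).
\label{c2}
\end{equation}

\subsection{Proof of Theorem~\ref{thm.1}}
\mbox{}

\textbf{Proof of (i):} apply Lemma~\ref{lma.c1}(ii) with $R_m=T_m^t$.

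\textbf{Proof of (ii):} for $f\in\Dom\Gamma$ and $u\in\Dom\Gamma^*$ we have
\[
\jap{\Gamma f,S_\tau u}=\jap{\Gamma S_\tau f,u}=\jap{f,S_\tau^*\Gamma^*u}.
\]
Hence $\Gamma^*$ is a closed Hankel operator. If $\Gamma\subset\Gamma^*$, then $\Dom\Gamma$ is a core for $\Gamma^*$ by (i). This means that $\overline\Gamma=\Gamma^*$.

\textbf{Proof of (iii):} the closure of a Hankel operator is a Hankel operator, so we may assume that $\Gamma$ is closed. Let $f,g\in\Dom\Gamma$, and choose an outer $q\in H^\infty$ with $q\wh f,q\wh g\in H^\infty$. We have
\begin{equation}
T_{q\wh g}f=T_{q\wh f}\,g,
\label{c3}
\end{equation}
as both sides have the Laplace transform $q\wh f\wh g$. Apply $\Gamma$ to \eqref{c3} and pair the result with $u\in L^2$. By \eqref{c2},
\[
(\Gamma f,T_{q\wh g}u)=(\Gamma g,T_{q\wh f}u).
\]
Taking $\wh u=m_1/(1+z)$ with $m_1\in H^\infty$, we obtain
\[
(\Gamma f,T_mg)=(\Gamma g,T_mf)\quad\text{ for all }m\in\frac{q}{1+z}H^\infty .
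\]
Both sides are weak-$*$ continuous in $m$, so by (H2) the identity holds for $m=1$. Thus $(\Gamma f,g)=(f,\Gamma g)$, i.e. $\Gamma\subset J\Gamma^*J$. The operator $J\Gamma^*J$ is a closed Hankel operator, and so $\Gamma=J\Gamma^*J$ by (i). \qed

\section{Test functions: proofs of Theorems~\ref{thm.2} and \ref{thm.3}}\label{sec.d}

\subsection{A density criterion}
For $g\in\Cc$ and $\lambda\in\bbC_+$ with $\wh g(\lambda)=0$, put
\[
g_\lambda(t)=\int_0^te^{\lambda(t-s)}g(s)\dd s .
\]
Then $g_\lambda\in\Cc$, $g_\lambda'-\lambda g_\lambda=g$ and $\wh g_\lambda=\wh g/(z-\lambda)$.

\begin{lemma}\label{lma.d1}
A shift-invariant subspace $\calD\subset\Cc$ is dense in $L^2$ if it has the following two properties:
\begin{enumerate}[\rm(a)]
\item
if $g\in\calD$, $\lambda\in\bbC_+$ and $\wh g(\lambda)=0$, then $g_\lambda\in\calD$;
\item
for every $\eps>0$, some $g\in\calD$ does not vanish identically on $(0,\eps)$.
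\end{enumerate}
\end{lemma}
\begin{proof}
By (H3), the closure of $\calD$ is $T_\theta L^2$. Take a non-zero $g\in\calD$. The function $\wh g$ is entire, so its inner factor has no singular mass on the imaginary axis, and the same is true of the divisor $\theta$. Applying (a) finitely many times, we can remove the zero of $\wh g$ at any given point of $\bbC_+$. Thus $\theta$ has no zeros. It follows that $\theta=ce^{-\alpha z}$ with $\alpha\geq0$, and (b) gives $\alpha=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.2}}
Put $\calD=\Cc\cap\Dom\Gamma$. By \eqref{c2}, the domain of $\Gamma$ is invariant under convolutions with test functions, and so $\calD\neq\{0\}$. By Theorem~\ref{thm.1}(i), it suffices to check (a) and (b) of Lemma~\ref{lma.d1}.

\emph{Step 1: bounded transforms.}
The subspace $\mathcal B=\{f\in\Dom\Gamma:\wh f\in H^\infty\}$ is dense in $L^2$. Indeed, let $f\in\Dom\Gamma$, and let $q\in H^\infty$ be outer with $q\wh f$ bounded. Then $T_{qm}f\in\mathcal B$ for all $m\in H^\infty$, and by (H2) the weak closure of $\mathcal B$ contains $f$.

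\emph{Step 2: removing a zero.}
Let $g\in\calD$ and $\wh g(\lambda)=0$. By Step 1, there is $f\in\mathcal B$ with $\wh f(\lambda)=1$. Then $m=(\wh f-1)/(z-\lambda)\in H^\infty$, and
\[
g_\lambda=T_{\wh g_\lambda}f-T_mg\in\Dom\Gamma .
\]
This proves (a).

\emph{Step 3: moving the support.}
Take a non-zero $g\in\calD$, and put $\alpha=\min\supp g$ and $g_0=S_\alpha^*g$. For $0<\eps<\alpha$, choose $f\in\mathcal B$ that does not vanish a.e.\ on $(0,\eps)$. Write $f=f_0+S_\alpha f_1$, where $f_0$ is supported in $[0,\alpha]$. As $f_0\in L^1$, the function $\wh f_1\in H^2$ has bounded boundary values, and so $\wh f_1\in H^\infty$. Therefore
\[
g_0*f_0=T_{\wh g_0}f-T_{\wh f_1}g\in\Dom\Gamma .
\]
Extended by zero, $g_0*f_0$ is a smooth compactly supported function on $\bbR$. By the Titchmarsh convolution theorem, the minimum of its support equals $\min\supp f_0<\eps$. Thus $S_\eps(g_0*f_0)$ belongs to $\calD$ and does not vanish identically on $(0,2\eps)$. This proves (b). \qed

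\subsection{Proof of Theorem~\ref{thm.3}}
For $f,g\in\Cc$ we have
\begin{equation}
h\star S_\tau f=(h\star f)(\cdot+\tau),\qquad (h\star f,g)=h(f*g)=(f,h\star g).
\label{d1}
\end{equation}
The first identity shows that $\Gmin$ is a Hankel operator.

\textbf{Proof of (i):}
we apply Lemma~\ref{lma.d1} to $\calD_h$. Let $g\in\calD_h$ be non-zero. For $0<\tau<\min\supp g$, the function $h\star S_\tau^*g$ is smooth on $[0,\infty)$ and equals $(h\star g)(t-\tau)$ for $t\geq\tau$. So $S_\tau^*g\in\calD_h$, which gives (b). Next, let $\wh g(\lambda)=0$ with $\lambda\in\bbC_+$, and put $u=h\star g_\lambda$. Then $-u'-\lambda u=h\star g$, whence
\[
u(t)=e^{-\lambda t}u(0)-\int_0^te^{-\lambda(t-s)}(h\star g)(s)\dd s .
\]
Both terms are in $L^2$, which gives (a). Thus $\calD_h$ is dense.

By \eqref{d1}, $\Gmin\subset J(\Gmin)^*J$, and so $\Gmin$ is closable. Theorem~\ref{thm.1}(iii) yields $\Gamma_h^*=J\Gamma_hJ=\Gamma_{\overline h}$.

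\textbf{Proof of (ii):}
let $\calD$ be any core for $\Gamma_h$. The identity $\Gamma_h=J\Gamma_h^*J$ says that for $f,F\in L^2$,
\begin{equation}
f\in\Dom\Gamma_h\text{ and }\Gamma_hf=F
\quad\Longleftrightarrow\quad
(F,v)=(f,\Gamma_hv)\quad\forall v\in\calD .
\label{d2}
\end{equation}
If $\Gint f=F$, then \eqref{b1} gives the right hand side of \eqref{d2} with $\calD=\calD_h$. Hence $\Gint\subset\Gamma_h$. The inclusion $\Gmin\subset\Gint$ follows from \eqref{d1}.

\textbf{Proof of (iii):}
for $g\in\Cc$ we have $h\star p(\frac{\dd}{\dd t})g=k\star g$, and this function is in $L^2$ by Minkowski's inequality. So $\calD=p(\frac{\dd}{\dd t})\Cc$ is a shift-invariant subspace of $\calD_h$. If $u\in L^2$ and $(u,v)=0$ for all $v\in\calD$, then $p(-\frac{\dd}{\dd t})u=0$. Hence $u$ is a linear combination of the functions $t^je^{-\lambda t}$ with $\Re\lambda\leq0$, which forces $u=0$. Thus $\calD$ is dense, and by Theorem~\ref{thm.1}(i) it is a core. The right hand side of \eqref{d2} now reads $(F,p(\frac{\dd}{\dd t})g)=(f,k\star g)$ for all $g\in\Cc$. By Fubini, this is the stated equation. \qed

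\section{Positive operators: proof of Theorem~\ref{thm.4}}\label{sec.e}

\subsection{Preliminary remarks}
Let $\mu$ be a Radon measure, and let $L:f\mapsto\wh f|_{\bbR_+}$ be the operator from $L^2$ to $L^2(\mu)$ with domain $\Dom Q_\mu$. By \eqref{c1}, $L$ is closed. The Poisson formula and Fubini's theorem show that
\begin{equation}
m\mapsto\int_0^\infty m(x)\dd\sigma(x)\quad\text{ is weak-$*$ continuous on }H^\infty
\label{e1}
\end{equation}
for every finite complex measure $\sigma$ on $\bbR_+$. Hence Lemma~\ref{lma.c1} applies to $A=L$, with $R_m$ the operator of multiplication by $m$ in $L^2(\mu)$. This proves the statement about cores in Theorem~\ref{thm.4}(i).

Below, $B$ denotes the Blaschke product in $\bbC_+$ with zeros $a_k$, so that the product in \eqref{b2} is $\abs{B(x)}^2$.

\subsection{Proof of Theorem~\ref{thm.4}(i)}
\mbox{}

\emph{Step 1: sufficiency.}
Let $\mu\in\calM_*$. Then $B(z)e^{-t(z+1/z)}/(1+z)$ belongs to $H^2\cap L^2(\mu)$ for all $t>0$. By (H3), the closure of $\Dom Q_\mu$ is $T_\theta L^2$. Letting $t\to0$, we find that $\theta$ divides $B$. Since $\mu$ is finite on compact sets, \eqref{b2} survives the removal of finitely many factors from $B$. Therefore $\theta$ does not vanish at any $a_k$, and so it is constant.

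\emph{Step 2: choosing a function.}
Conversely, let $\Dom Q_\mu$ be dense. For $j=1,2,\dots$, each of the conditions $\wh f\in e^{-z/j}H^2$ and $\wh f\in e^{-1/(jz)}H^2$ defines a proper closed subspace of the Hilbert space $\Dom Q_\mu$, equipped with the form norm. By Baire's theorem, some $f\in\Dom Q_\mu$ lies in none of these subspaces. The canonical factorisation of $\wh f$ then gives
\begin{equation}
\abs{\wh f(x)}=\prod_\lambda\Abs{\frac{x-\lambda}{x+\overline\lambda}}\,
\exp\int_\bbR\frac{x\,\dd\sigma(y)}{x^2+y^2},\quad x>0.
\label{e2}
\end{equation}
Here $\lambda$ runs over the zeros of $\wh f$, so that $\sum\Re\lambda/(1+\abs\lambda^2)<\infty$. The real measure $\sigma$ satisfies $\int(1+y^2)^{-1}\dd\abs\sigma<\infty$ and $\sigma(\{0\})=0$.

\emph{Step 3: the lower bound.}
Let $a_k$ be the moduli of the zeros with $\abs{\arg\lambda}<\pi/4$. Then $\sum a_k/(1+a_k^2)<\infty$. Since $\abs{x-\lambda}\geq\bigl\lvert x-\abs\lambda\bigr\rvert$ and $\abs{x+\overline\lambda}\leq x+\abs\lambda$, these zeros contribute at least $\abs{B(x)}$ to \eqref{e2}. Each of the remaining zeros satisfies $\abs{x-\lambda}^2\geq(x^2+\abs\lambda^2)/4$, and so
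\[
\log\Abs{\frac{x+\overline\lambda}{x-\lambda}}
=\frac12\log\Bigl(1+\frac{4x\Re\lambda}{\abs{x-\lambda}^2}\Bigr)
\leq\frac{8x\Re\lambda}{x^2+\abs\lambda^2}.
\]
Put $\rho=\abs\sigma+8\sum(\Re\lambda)\delta_{\abs\lambda}$, with the sum taken over the remaining zeros. Then
\[
\abs{\wh f(x)}\geq\abs{B(x)}e^{-u(x)},\qquad u(x)=\int_\bbR\frac{x\,\dd\rho(y)}{x^2+y^2}.
\]
We have $\int(1+y^2)^{-1}\dd\rho<\infty$, $\rho(\{0\})=0$ and
\[
\frac{x}{x^2+y^2}\leq\frac{x+1/x}{1+y^2}.
\]
Hence $u$ is locally bounded, and by dominated convergence $u(x)=o(x+1/x)$ as $x\to0$ and as $x\to\infty$. So for every $t>0$ we have $2u(x)\leq C_t+t(x+1/x)$. Now \eqref{b2} follows from $Q_\mu[f]<\infty$. \qed

\subsection{Proof of Theorem~\ref{thm.4}(ii)}
Let $\mu\in\calM_*$. For $f\in\Dom\Gamma_\mu$ and $g\in\Dom Q_\mu$, the sesquilinear form satisfies
\[
Q_\mu[S_\tau f,g]=Q_\mu[f,S_\tau g]=\jap{S_\tau^*\Gamma_\mu f,g}.
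\]
Thus $\Gamma_\mu$ is a Hankel operator. Conversely, let $\Gamma\geq0$ be a self-adjoint Hankel operator.

\emph{Step 1: the measures $\sigma_f$.}
For $f\in\Dom\Gamma$, put
\[
\phi_f(\tau)=\jap{\Gamma S_\tau f,f}=\jap{S_\tau^*\Gamma f,f},\quad\tau\geq0.
\]
This function is continuous and tends to zero at infinity. Moreover,
\[
\sum_{j,k}c_j\overline{c_k}\,\phi_f(\tau_j+\tau_k)=\jap{\Gamma v,v}\geq0,\qquad v=\sum_jc_jS_{\tau_j}f .
\]
By the Bernstein--Widder theorem \cite[Chapter 4]{BCR}, a bounded continuous function with this positivity property is the Laplace transform of a unique finite positive measure $\sigma_f$ on $[0,\infty)$. As $\phi_f(\infty)=0$, there is no atom at zero. By (H1), \eqref{c2} and \eqref{e1},
\[
\jap{\Gamma T_mf,f}=\int_0^\infty m(x)\dd\sigma_f(x),\quad m\in H^\infty .
\]

\emph{Step 2: gluing.}
For $m^\#(z)=\overline{m(\overline z)}$ we have $T_m^*=T_{m^\#}^t$. Hence, by \eqref{c2},
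\[
\phi_{T_mf}(\tau)=\jap{\Gamma T_{m^\#e_\tau m}f,f}=\int_0^\infty e^{-\tau x}\abs{m(x)}^2\dd\sigma_f(x),
\]
that is, $\sigma_{T_mf}=\abs m^2\sigma_f$. We apply this to both sides of \eqref{c3}. Since $q$ has no zeros, we get
\[
\abs{\wh g}^2\sigma_f=\abs{\wh f}^2\sigma_g,\quad f,g\in\Dom\Gamma .
\]
As $\Dom\Gamma$ is dense, the open sets $\{x>0:\wh g(x)\neq0\}$, $g\in\Dom\Gamma$, cover $\bbR_+$. The measures $\abs{\wh g}^{-2}\sigma_g$ on these sets agree on the overlaps. They define a Radon measure $\mu$ such that $\sigma_f=\abs{\wh f}^2\mu$ for all $f\in\Dom\Gamma$.

\emph{Step 3: identification.}
For $f\in\Dom\Gamma$ we now have $\jap{\Gamma f,f}=\phi_f(0)=Q_\mu[f]$. By part (i), $\mu\in\calM_*$ and $\Dom\Gamma$ is a core for $Q_\mu$. It is also a core for the closed form of $\Gamma$, so the two forms coincide and $\Gamma=\Gamma_\mu$. Finally, if $\Gamma=\Gamma_{\nu}$ with $\nu\in\calM_*$, then $\phi_f$ is the Laplace transform of $\abs{\wh f}^2\nu$. Thus $\abs{\wh f}^2\nu=\abs{\wh f}^2\mu$ for all $f\in\Dom\Gamma$, and so $\nu=\mu$. \qed

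\subsection{Proof of Theorem~\ref{thm.4}(iii)}
If $f\in\Cc\cap\Dom Q_\mu$ is non-zero, then the entire function $\wh f$ has a zero of some finite order $j\geq0$ at the origin. Hence $\int_0^1x^{2j}\dd\mu<\infty$.

Conversely, suppose that $\int_0^1x^N\dd\mu<\infty$. By Theorem~\ref{thm.2}, it suffices to find one non-zero test function in $\Dom\Gamma_\mu$. We use an infinite product of the kind familiar from proofs of the M\"untz theorem \cite{LK}. With $\beta=\sqrt3\,\pi/2$, put
\[
w(z)=-e^{-\beta z}\cos\sqrt{\pi^2-\beta^2z^2},\qquad E(z)=\prod_{a_k\geq1}w(z/a_k).
\]
Then $w(0)=1$ and $w(1)=0$. The cosine factor is an entire function of exponential type $\beta$, bounded by $1$ on the imaginary axis, and so it is bounded by $e^{\beta\abs{\Re z}}$. Since $\sum_{a_k\geq1}1/a_k<\infty$, the product defines an entire function with $E(0)=1$. It satisfies $\abs{E(z)}\leq1$ for $\Re z\geq0$ and $\abs{E(z)}\leq e^{C\abs{\Re z}}$ for $\Re z\leq0$.

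As $E$ vanishes at all $a_k\geq1$, counting multiplicity, in $\bbC_+$ it is dominated by the Blaschke product with these zeros. The product of the factors of $\abs{B(x)}$ with $a_k<1$ is bounded away from zero on $[2,\infty)$. Therefore $\abs{E(x)}\leq C\abs{B(x)}$ for $x\geq2$.

Take a non-zero test function $\varphi$ supported in $[1,2]$. By the Paley--Wiener theorem, the formula
\[
\wh f(z)=z^{N+1}E(z)^2\wh\varphi(z)
\]
defines a non-zero $f\in\Cc$. We have $\abs{\wh f(x)}\leq Cx^{N+1}$ for $x\leq2$, and $\abs{\wh f(x)}\leq Ce^{-x}\abs{B(x)}^2$ for $x\geq2$. Together with \eqref{b2}, this gives $\int\abs{\wh f(x)}x^{-1/2}\dd\mu(x)<\infty$. By \eqref{c1}, it follows that $f\in\Dom Q_\mu$ and $\abs{Q_\mu[f,g]}\leq C\norm g$ for all $g\in\Dom Q_\mu$. Thus $f\in\Dom\Gamma_\mu$. \qed

\section{Counterexamples: proof of Theorem~\ref{thm.5}}\label{sec.f}

\subsection{From matrices to integral operators}
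Let $d=1$ or $2$. For sequences $c,x$ on $\bbZ_+^d$ and a function $u$ on $\bbR^d$, write
\[
(\gamma_cx)_k=\sum_jc_{k+j}x_j,\qquad x\otimes u=\sum_jx_ju(\cdot-j).
\]
Fix a non-zero $\psi\geq0$ in $\Cc((\frac12,1)^d)$. For $\varphi\in\Cc((0,\frac12)^d)$, the function $\chi(t)=\int\psi(t+s)\varphi(s)\dd s$ is supported in $(0,1)^d$. Suppose that all the sums $(\gamma_cx)_k$ converge absolutely, and let $h=c\otimes\psi$. Then
\begin{equation}
\int_{\bbR_+^d}h(t+s)(x\otimes\varphi)(s)\dd s
=\sum_{i,j}c_ix_j\chi(t+j-i)=((\gamma_cx)\otimes\chi)(t),\quad t\in\bbR_+^d,
\label{f1}
\end{equation}
and the integral of the absolute value is locally bounded in $t$.

\subsection{Proof of Theorem~\ref{thm.5}(i)}
Let $\delta_0=(1,0,0,\dots)$.

\begin{lemma}\label{lma.f1}
There are a real sequence $c\in\bigcap_{p>2}\ell^p$ and vectors $x^{(m)}\in\ell^2$, $m\geq0$, such that
\[
\norm{x^{(m)}-\delta_0}\leq2^{-m},\qquad\gamma_cx^{(0)}=\delta_0,\qquad\gamma_cx^{(m)}=0\quad(m\geq1).
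\]
Each sum $(\gamma_cx^{(m)})_k$ has finitely many non-zero terms.
\end{lemma}
\begin{proof}
We must satisfy one equation for each pair $(m,k)\in\bbZ_+^2$. Enumerate these pairs as $(m_r,k_r)$, $r\geq1$. Start from $c=0$ and $x^{(m)}=\delta_0$ for all $m$. At step $r$ we will arrange the $r$th equation by adding finitely many entries.

Write $(m,k)=(m_r,k_r)$, and let $\Delta$ be the required value of $(\gamma_cx^{(m)})_k$ minus its current value. Choose an integer $P$ larger than $k_1,\dots,k_r$ and than all points in the current supports of all our sequences. With $\eps=2^{-m-r}$ and a large integer $M$, set
\[
x^{(m)}_{3iP}=\eps M^{-1/2},\qquad c_{3iP+k}=\Delta\eps^{-1}M^{-1/2},\qquad i=1,\dots,M .
\]
Consider a term $c_{j+k'}x_j^{(m')}$ in one of the first $r$ equations. If $j<P$, then $j+k'<2P$ and the term is unchanged. If $j\geq P$, the term can be non-zero only if $m'=m$, $j=3iP$ and $k'=k$. Thus the earlier sums acquire no new terms, while the $r$th sum increases by $\Delta$.

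The increment of $x^{(m)}$ has $\ell^2$ norm $\eps$. For $p_r=2+1/r$, the increment of $c$ has $\ell^{p_r}$ norm $\abs\Delta\eps^{-1}M^{1/p_r-1/2}$, and we choose $M$ so that this is at most $2^{-r}$. The limiting sequences have all the required properties.
\end{proof}

Let $h=c\otimes\psi$; it is smooth and belongs to $L^p$ for $2<p\leq\infty$. By \eqref{f1}, the functions $x^{(m)}\otimes\varphi$, $m\geq1$, lie in the kernel of $\Gint$, and they converge to $\varphi$. The kernel is shift-invariant, and the shifts of all $\varphi\in\Cc((0,\frac12))$ span a dense subspace of $L^2$. So the kernel of $\Gint$ is dense. On the other hand, $\Gint(x^{(0)}\otimes\varphi)=\chi$, which is non-zero for non-zero $\varphi\geq0$. A non-zero operator with a dense kernel is not closable. \qed

\subsection{Proof of Theorem~\ref{thm.5}(ii)}
\begin{lemma}\label{lma.f2}
There are real $c,x,y\in\ell^2(\bbZ_+^2)$ such that $\gamma_cx,\gamma_cy\in\ell^2(\bbZ_+^2)$ and
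\[
\jap{\gamma_cx,y}=0,\qquad\jap{x,\gamma_cy}=1 .
\]
\end{lemma}
\begin{proof}
For $k\geq0$, put $N_k=4^{k^2}$ and $n_k=N_k-1$. Define
\[
b_{n_k+n_{k+1}}=2^k(N_kN_{k+1})^{-1/2},
\]
let $b_l=0$ for all other $l$, and set $c_j=b_{j_1+j_2}$. Then $\norm c^2\leq\sum_k2\cdot4^k/N_k<\infty$. Let $w_l$ be the indicator function of $\{j_1+j_2=l\}$, normalised in $\ell^2$. A direct calculation gives
\[
\gamma_cw_n=\sum_{l\geq0}\sqrt{(n+1)(l+1)}\,b_{n+l}\,w_l .
\]
For $n=n_i$, the non-zero terms correspond to $l=n_k+n_{k+1}-n_i$ with $k\geq i-1$. Separating the terms $k=i-1$ and $k=i$, we obtain
\begin{equation}
\gamma_cw_{n_i}=2^{i-1}w_{n_{i-1}}+2^iw_{n_{i+1}}+r_i,
\label{f2}
\end{equation}
where the first term is absent for $i=0$. In a term with $k>i$ we have $n_{k+1}<l<n_{k+2}$, and the coefficient is at most
\[
2^k(2N_{k-1}/N_k)^{1/2}\leq2^{2-k}.
\]
Hence $\norm{r_i}\leq2^{2-i}$, and $r_i$ is orthogonal to all $w_{n_k}$. Now take
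\[
x=\sum_{i\geq0}(-\tfrac12)^iw_{n_{2i}},\qquad y=\sum_{i\geq0}(-\tfrac12)^iw_{n_{2i+1}} .
\]
As $c\in\ell^2$, each entry of $\gamma_cx$ and $\gamma_cy$ can be computed term by term from \eqref{f2}. The main terms telescope, and we find
\[
\gamma_cx=\sum_{i\geq0}(-\tfrac12)^ir_{2i},\qquad\gamma_cy=w_{n_0}+\sum_{i\geq0}(-\tfrac12)^ir_{2i+1}.
\]
Both series converge in $\ell^2$, and their sums are orthogonal to $x$ and $y$. Since $\jap{w_{n_0},x}=1$, the lemma follows.
\end{proof}

Let $h=c\otimes\psi\in L^2(\bbR_+^2)$, and let $\Gamma$ be the corresponding operator on $\Cc(\bbR_+^2)$. It maps into $L^2(\bbR^2_+)$ by Minkowski's inequality, and it is symmetric. Choose $\varphi\geq0$ so that
\[
\kappa=\jap{\chi,\varphi}=\iint\psi(t+s)\varphi(s)\varphi(t)\dd s\,\dd t>0,
\]
and put $f=x\otimes\varphi$, $g=y\otimes\varphi$. By \eqref{f1} and Fubini's theorem, $f$ and $g$ belong to $\Dom\Gamma^*$, with $\Gamma^*f=(\gamma_cx)\otimes\chi$ and $\Gamma^*g=(\gamma_cy)\otimes\chi$. Consequently,
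\[
\jap{\Gamma^*f,g}=0,\qquad\jap{f,\Gamma^*g}=\kappa .
\]
So $\Gamma^*$ is not symmetric, and $\Gamma$ is not essentially self-adjoint. \qed

\begin{remark*}
Put $\alpha(2^{j_1}3^{j_2})=c_j$, and let $\alpha$ vanish at all other positive integers. By Lemma~\ref{lma.f2}, the real Helson matrix $\{\alpha(mn)\}$ is not essentially self-adjoint on finitely supported sequences, although $\alpha\in\ell^2$. This contrasts with the positive Helson matrices of \cite{MLZ}.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{ANS} M.~S.~Adamo, K.-H.~Neeb, J.~Schober, \emph{Reflection positivity and Hankel operators -- the multiplicity free case}, arXiv:2105.08522.

\bibitem{BDFP} H.~Bercovici, R.~G.~Douglas, C.~Foias, C.~Pearcy, \emph{Confluent operator algebras and the closability property}, arXiv:0908.0729.

\bibitem{BCR} C.~Berg, J.~P.~R.~Christensen, P.~Ressel, \emph{Harmonic analysis on semigroups}, Springer, 1984.

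\bibitem{BS} C.~Berg, R.~Szwarc, \emph{Self-adjoint operators associated with Hankel moment matrices}, J. Funct. Anal. \textbf{283} (2022).

\bibitem{Ga} J.~B.~Garnett, \emph{Bounded analytic functions}, Springer, 2007.

\bibitem{GP1} P.~G\'erard, A.~Pushnitski, \emph{Unbounded Hankel operators and the flow of the cubic Szeg\H{o} equation}, Invent. Math. \textbf{232} (2023); arXiv:2206.11543.

\bibitem{GP2} P.~G\'erard, A.~Pushnitski, \emph{The cubic Szeg\H{o} equation on the real line: explicit formula and well-posedness on the Hardy class}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem{GLM} C.~Gu, M.~Li, P.~Ma, \emph{An $H^2$ extension for the flow of the cubic matrix Szeg\H{o} equation via unbounded Hankel operators}, arXiv:2611.36089.

\bibitem{GL} C.~Gu, S.~Luo, \emph{Invariant subspaces of the direct sum of forward and backward shifts on vector-valued Hardy spaces}, arXiv:2309.12839.

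\bibitem{Jo} P.~E.~T.~Jorgensen, \emph{Diagonalizing operators with reflection symmetry}, arXiv:math/9908021.

\bibitem{LK} W.~A.~J.~Luxemburg, J.~Korevaar, \emph{Entire functions and M\"untz--Sz\'asz type approximation}, Trans. Amer. Math. Soc. \textbf{157} (1971).

\bibitem{MLZ} T.~Ma, Y.~Lu, C.~Zu, \emph{Unbounded Helson forms with a moment representation}, arXiv:2610.12252.

\bibitem{Ni} N.~K.~Nikolski, \emph{Operators, functions, and systems: an easy reading}, Vol.~1, Amer. Math. Soc., 2002.

\bibitem{PT} A.~Pushnitski, S.~Treil, \emph{Unbounded integral Hankel operators}, arXiv:2502.04175.

\bibitem{Ra} T.~Ransford, \emph{A pathological de Branges--Rovnyak space}, arXiv:2606.09807.

\bibitem{Sa} D.~Sarason, \emph{Unbounded Toeplitz operators}, Integral Equations Operator Theory \textbf{61} (2008).

\bibitem{Ti} D.~Timotin, \emph{The invariant subspaces of $S\oplus S^*$}, Concr. Oper. \textbf{7} (2020).

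\bibitem{Wi} H.~Widom, \emph{Hankel matrices}, Trans. Amer. Math. Soc. \textbf{121} (1966).

\bibitem{Ya1} D.~R.~Yafaev, \emph{Quasi-Carleman operators and their spectral properties}, Integral Equations Operator Theory \textbf{81} (2015).

\bibitem{Ya2} D.~R.~Yafaev, \emph{Unbounded Hankel operators and moment problems}, Integral Equations Operator Theory \textbf{85} (2016).

\end{thebibliography}

\end{document}
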